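\documentclass[USenglish,a4paper,numberwithinsect,cleveref]{lipics-v2021}
\usepackage{amsmath,amssymb,xspace}
\hideLIPIcs
\nolinenumbers

\newcommand{\G}{\ensuremath{\mathcal{G}}\xspace}
\newcommand{\HH}{\ensuremath{\mathcal{H}}\xspace}
\newcommand{\MM}{\ensuremath{\mathcal{M}}\xspace}
\newcommand{\DD}{\ensuremath{\mathcal{D}}\xspace}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TC}{\textsf{TC}\xspace}
\newcommand{\MTS}{\textsc{Minimum Temporal Spanner}\xspace}
\newcommand{\SAT}{\textsc{3-SAT}\xspace}
\DeclareMathOperator{\opt}{opt}

\title{The Exponential Complexity of Minimum Temporal Spanners}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}

\begin{document}
\maketitle

\begin{abstract}
A temporal graph is temporally connected if every vertex reaches every other vertex along a path that respects the times of its edges. The \MTS problem asks for a smallest subgraph with the same property. It is NP-hard even on \emph{happy} graphs, where each edge has one time label and incident edges have different labels. On such a graph with $n$ vertices, trying all edge subsets takes $2^{O(n^2)}$ time. The analogous problem for static digraphs can be solved in $2^{O(n)}$ time.

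In this article, we show that the exponent $2$ is inherent. \MTS on happy graphs with $n$ vertices and \SAT with $n^{2\pm o(1)}$ clauses reduce to each other in polynomial time. Hence, unless \SAT with $m$ clauses can be solved in time $2^{m^{1-\Omega(1)}}$, the problem requires $2^{n^{2-o(1)}}$ time in all the standard settings, and exhaustive search is essentially optimal. The lower bound extends to approximation schemes. Its main ingredient is a happy graph on $n$ vertices that stores $n^{2-o(1)}$ independent choices, each of which is read by its own pair of vertices. We also show that the problem is APX-hard on happy graphs of feedback vertex number at most $10$, which answers a question of Casteigts, D\"oring, Molter, and Zehavi.
\end{abstract}

\section{Introduction}

Keeping a network connected with as few links as possible is among the oldest problems in algorithmic graph theory. In undirected graphs, any spanning tree solves it. In directed graphs the problem is NP-hard, but its solutions are still simple: they have at most $2n-2$ arcs, and an optimal one can be found in $2^{O(n)}$ time~\cite{FLPS16}.

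In a \emph{temporal graph}, edges are available only at given times, and a path must use its edges in chronological order. The graph is \emph{temporally connected} (\TC) if such paths exist between all ordered pairs of vertices, and a \emph{temporal spanner} is a spanning subgraph that is still \TC. These objects do not resemble spanning trees. Kempe, Kleinberg, and Kumar~\cite{KKK02} found \TC graphs without spanners of linear size, and Axiotis and Fotakis~\cite{AF16} found some where every spanner has $\Omega(n^2)$ edges.

Large solutions need not make a problem hard. In the dense examples of~\cite{AF16}, almost all edges are forced, so there is little to choose. This leaves a basic question about \MTS. Can a temporal graph on $n$ vertices present a quadratic number of interacting choices, or is there an algorithm running in time $2^{O(n)}$, $n^{O(n)}$, or at least $2^{n^{2-\varepsilon}}$? The present work answers this question.

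\subparagraph*{Known Results.}
The problem has several variants. Paths can be strict or non-strict, and one can count edges or time labels. It was shown to be APX-hard in two of these variants~\cite{AGMS17,AF16}, and NP-hard in a third~\cite{CC24}. All variants coincide on \emph{happy} graphs~\cite{CCS24}, where each edge appears once and incident edges appear at different times. Casteigts, D\"oring, Molter, and Zehavi~\cite{CDMZ26} recently proved that the problem is NP-hard on happy graphs. They also showed that, on happy graphs, it is W[1]-hard and in XP when parameterized by the vertex cover number of the underlying graph. They asked whether an XP-algorithm exists for a smaller parameter, such as the feedback vertex number. We are not aware of a published lower bound that excludes a running time of $2^{O(n)}$.

\subparagraph*{Contributions.}
Our main result, presented in Section~\ref{sec:sat}, is that \MTS on happy graphs with $n$ vertices is equivalent to \SAT with $n^{2\pm o(1)}$ clauses. The substantial direction packs an arbitrary formula with $m$ clauses into a happy graph with only $m^{1/2+o(1)}$ vertices. Let
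\[
\alpha:=\inf\{a>0 : \SAT\text{ with $m$ clauses can be solved in time } 2^{O(m^a)}\}.
\]
It follows, without any assumption, that the corresponding exponent of \MTS in terms of $n$ is exactly $2\alpha$. The statement $\alpha=1$ is the \emph{Satisfiability Hypothesis} of Stearns and Hunt~\cite{SH90}. Under this hypothesis, the problem requires $2^{n^{2-o(1)}}$ time in every variant, and this matches the upper bound $2^{O(n^2)}$ up to the $o(1)$ term. We do not assume the stronger Exponential Time Hypothesis (see~\cite{KPSXZ26} for recent work on subexponential algorithms). In particular, a $2^{o(m)}$-time algorithm for \SAT is compatible with $\alpha=1$.

The same construction gives two further lower bounds. If $\alpha=1$, then for every $\varepsilon>0$ there is a $\delta>0$ such that even a $(1+\delta)$-approximation cannot be computed in time $2^{O(n^{2-\varepsilon})}$. Moreover, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, no polynomial-time preprocessing shrinks every instance to $O(n^{2-\varepsilon})$ bits.

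Our second contribution, in Section~\ref{sec:fvs}, answers the question of~\cite{CDMZ26} in the negative, unless $\mathrm{P}=\mathrm{NP}$. The problem is APX-hard on happy graphs that fall apart into trees of at most five vertices when ten vertices are deleted. This excludes XP-algorithms for the feedback vertex number, treewidth, treedepth, and vertex integrity. Both results use a general tool, given in Section~\ref{sec:demands}, that turns prescribed reachability demands into an instance of \MTS.

\subparagraph*{Further Related Work.}
Superlinear exponents are known for a few static problems. Under the Exponential Time Hypothesis, Kowalik, Lauri, and Soca{\l}a~\cite{KLS16} excluded time $2^{o(n^{3/2})}$ for rainbow coloring, and Kowalik and Soca{\l}a~\cite{KS18} excluded time $2^{o(n^2)}$ for list edge coloring. On the temporal side, the dense examples of~\cite{AF16} can be made happy~\cite{CCS24}, whereas temporal cliques always have spanners of linear size~\cite{Bal26}. Komusiewicz, Majumdar, Morawietz, and Sommer~\cite{KMMS26} study feedback parameters for spanners whose underlying graph is a tree.

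Several of our ingredients are borrowed. We use the triple systems of Ruzsa and Szemer\'edi~\cite{RS78}, built from Behrend's sets~\cite{Beh46}. Related constructions give unique paths in static layered graphs~\cite{Hes03,CE06}. The difficulty in our case is that edges are undirected, paths may wait, and each pair of vertices carries only one label. We lay out formulas with Bene\v{s} routing~\cite{Ben65}, as is customary for short PCPs~\cite{PS94}. The gadgets of Section~\ref{sec:demands} adapt two ideas from~\cite{CDMZ26}: an early and a late router, and comparisons in two opposite orders.

\section{Preliminaries and Problem Definition}\label{sec:prelims}

A \emph{temporal graph} \G is a graph $G_U$, called its \emph{underlying graph}, with a nonempty set of integer labels on every edge. It is \emph{happy} if every edge has exactly one label and incident edges have different labels. Any linear order on the edges of a graph defines a happy graph, and we describe all our constructions in this way. A \emph{temporal path} in a happy graph is a path whose edges appear in increasing order. We say that $u$ \emph{reaches} $v$ if there is a temporal path from $u$ to $v$. The graph is \TC if every vertex reaches every other vertex. We write $\opt(\G)$ for the least number of edges in a spanning \TC subgraph of \G.

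\medskip
\noindent\fbox{\parbox{0.95\linewidth}{\MTS (on happy graphs)\smallskip\\
Input: A happy \TC graph \G and an integer $k$.\\
Question: Is $\opt(\G)\le k$?}}
\medskip

Every variant mentioned in the introduction contains this problem, so our lower bounds hold for all of them. We write $n$ for the number of vertices and $[b]$ for $\{1,\dots,b\}$. Logarithms are binary. Every clause of a \SAT instance has exactly three literals, with repetitions allowed.

\section{From Demands to Temporal Connectivity}\label{sec:demands}

In this section, we show that a reduction may prescribe which pairs have to be connected. A \emph{demand list} for a happy graph \HH is a list $\DD=((S_1,T_1),\dots,(S_d,T_d))$ of $2d\ge 2$ nonempty, pairwise disjoint vertex sets. Their elements are the \emph{terminals}. A subgraph \emph{satisfies} \DD if, for each $f\in[d]$, every vertex of $S_f$ reaches every vertex of $T_f$ in it. We require that \HH satisfies \DD, and we write $\opt(\HH,\DD)$ for the least number of edges in a subgraph that does.

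\begin{lemma}[Demand Lemma]\label{lem:demand}
Given \HH and \DD, one can compute in polynomial time a happy \TC graph \G with $O(|V(\HH)|)$ vertices and an integer $\kappa=O(|V(\HH)|)$ such that
\[
\opt(\G)=\opt(\HH,\DD)+\kappa .
\]
Moreover, deleting four vertices from $G_U$ leaves the underlying graph of \HH with a pendant path of two new vertices at each terminal, together with two separate paths on four vertices.
\end{lemma}

We first build a middle graph \MM in which all sources have to reach all sinks. We then add two routers that serve the remaining pairs.

\subparagraph{Middle graph.}
For every $f\in[d]$ and $s\in S_f$, introduce a \emph{source pair} $\sigma^+,\sigma^-$ of \emph{class} $f$. Its \emph{arm} is $\{\sigma^+,\sigma^-,s\}$. For every $t\in T_f$, introduce a \emph{sink pair} $\tau^+,\tau^-$ of class $f$, with arm $\{t,\tau^+,\tau^-\}$. For each of the two \emph{dummy classes} $f\in\{0,d+1\}$, introduce a source pair $\sigma_f^\pm$ and a sink pair $\tau_f^\pm$. A dummy pair is its own arm. Let $S$ be the set of all vertices in source pairs and $T$ the set of all vertices in sink pairs. Introduce two hubs $h^+$ and $h^-$.

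The edges come in blocks $L_1<\dots<L_5$, and all unspecified orders are arbitrary. Block $L_1$ has the edge $\sigma^-\sigma^+$ of every source pair. Block $L_2$ has the edge $\sigma^+s$ of every non-dummy source pair. Likewise, $L_4$ has the edges $t\tau^+$ and $L_5$ has the edges $\tau^+\tau^-$. Block $L_3$ consists of five vertex-disjoint parts:
\begin{itemize}
\item The graph \HH, with its own edge order.
\item The \emph{plus star}. It has the edges $h^+\sigma^+$ for the classes $0,\dots,d$ and $h^+\tau^+$ for the classes $1,\dots,d+1$. They are ordered by increasing class, with sinks before sources in each class.
\item The \emph{minus star}. It has the edges $h^-\sigma^-$ for the classes $1,\dots,d+1$ and $h^-\tau^-$ for the classes $0,\dots,d$. They are ordered by decreasing class, with sinks before sources in each class.
\item The two \emph{links} $\sigma_0^-\tau_0^+$ and $\sigma_{d+1}^+\tau_{d+1}^-$.
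\end{itemize}

\begin{lemma}\label{lem:middle}
In a subgraph of \MM, all of $S$ reaches all of $T$ if and only if the subgraph contains every edge outside \HH and satisfies \DD within \HH. Furthermore, in \MM, every vertex outside $S$ fails to reach some dummy sink, and every vertex outside $T$ is not reached by some dummy source.
\end{lemma}
\begin{proof}
Consider a temporal path from a source of class $f$ to a sink of class $g$. It stays in the arm of the source during $L_1$ and $L_2$, and in the arm of the sink during $L_4$ and $L_5$. In between, it uses a single part of $L_3$. The plus star joins the two arms if and only if $f<g$, and the minus star does so if and only if $f>g$. A link joins them only if $f=g$ is a dummy class, and \HH only if neither class is a dummy class.

Hence, for $f=g\in[d]$, a path from $\sigma^-$ to $\tau^-$ consists of the four arm edges and a temporal path from $s$ to $t$ in \HH. This forces these arm edges and the demands. For $f=g\in\{0,d+1\}$, the two pair edges and the link are forced. Every star edge is forced by a pair $f\ne g$ in which the other class is a dummy class. Conversely, these edges and the demands clearly connect $S$ to $T$.

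For the second statement, delete $L_1$ and $L_5$. What remains splits into four pieces with no edges between them: the two links, the minus star, and the rest. The pairs of class $0$ lie in the first link and in one of the last two pieces. The pairs of class $d+1$ lie in the second link and in one of the last two pieces. No piece meets both dummy sink pairs, and no piece meets both dummy source pairs. A temporal path starting outside $S$ has no edge in $L_1$. It therefore stays in one piece, except for a possible last edge inside a sink pair. So its start reaches at most one dummy sink pair. The argument for vertices outside $T$ is symmetric.
\end{proof}

\subparagraph{Routers.}
Fix a source $\sigma_\star$ and a sink pair $\tau_\star^\pm$, all of class $1$. We obtain \G from \MM by adding two vertices $c^-,c^+$, a block $L_{-\infty}$ before $L_1$, and a block $L_{+\infty}$ after $L_5$:
\begin{align*}
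L_{-\infty}:&\quad c^+\tau_\star^- \;<\; \{vc^- : v\in V(\MM)\setminus S\} \;<\; c^-\sigma_\star,\\
L_{+\infty}:&\quad \tau_\star^+c^+ \;<\; c^+c^- \;<\; \{c^+v : v\in V(\MM)\setminus T\}.
\end{align*}
No pair of vertices is used twice, so \G is happy.

\begin{proof}[Proof of \cref{lem:demand}]
We claim that a spanning subgraph of \G is \TC if and only if it contains $L_{-\infty}\cup L_{+\infty}$ and connects all of $S$ to all of $T$ within \MM.

Suppose that these conditions hold. Every vertex outside $S$ reaches $\sigma_\star$ during $L_{-\infty}$. So every vertex reaches all of $T$ before $L_{+\infty}$. From $\tau_\star^+$, it then reaches all other vertices through $c^+$.

Conversely, consider a \TC subgraph. A temporal path from $S$ to $T$ cannot end in $L_{+\infty}$. Its last edge would be $c^+\tau^+_\star$, and the only earlier edge at $c^+$ is the first edge of \G, which has no endpoint in $S$. The path cannot start in $L_{-\infty}$ either, since after $\sigma_\star c^-$ it would have to continue in $L_{+\infty}$. Thus it lies in \MM.

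It remains to show that all router edges are needed. Dummy sinks have no edge in $L_{+\infty}$. So $c^+$ needs $c^+\tau_\star^-$ to reach them. By \cref{lem:middle}, each $v\in V(\MM)\setminus S$ needs $L_{-\infty}$ to reach some dummy sink. Such a path cannot enter $c^+$, so it starts with $vc^-$. For the last of these edges, the path must continue with $c^-\sigma_\star$. Dummy sources have no edge in $L_{-\infty}$. So they need $\tau_\star^+c^+$ and $c^+c^-$ to reach $c^-$. By \cref{lem:middle}, each $v\in V(\MM)\setminus T$ is reached by some dummy source only through $L_{+\infty}$, and hence through $c^+v$.

The claim and \cref{lem:middle} give the formula, where $\kappa$ is the number of edges of \G outside \HH. The four vertices to delete are $h^\pm$ and $c^\pm$.
\end{proof}

\section{Equivalence with Satisfiability}\label{sec:sat}

In this section, we prove our main result and its version for approximation.

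\begin{theorem}\label{thm:main}
There are polynomial-time many-one reductions
\begin{enumerate}
\item from \SAT with $m$ clauses to \MTS on happy graphs with at most $\sqrt m\cdot 2^{O(\log^{2/3}m)}$ vertices, and
\item from \MTS on happy graphs with $n$ vertices to \SAT with at most $n^2\log^{O(1)}n$ clauses.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:gap}
For every $\varepsilon>0$ there are a $\delta>0$ and a polynomial-time algorithm that maps a \SAT instance $\varphi$ with $m$ clauses to a happy \TC graph \G with $O(m^{1/2+\varepsilon})$ vertices and an integer $k$ with the following property. If $\varphi$ is satisfiable, then $\opt(\G)\le k$. Otherwise, $\opt(\G)>(1+\delta)k$.
\end{theorem}

We begin with an informal description of the reduction. Its core is a \emph{memory gadget} with about $Q^b$ vertices and about $Q^{2b}$ \emph{addresses}. Every address has an entry vertex and an exit vertex. These are joined by exactly one temporal path, and some edges of this path belong to no other address. Keeping these private edges corresponds to choosing a literal.

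An address is too long to be stored in a vertex. Its path therefore replaces the $b$ digits of the entry vertex one at a time, and records the old digits in the \emph{time}. Waiting could falsify this record. We use a Ruzsa--Szemer\'edi system to show that waiting never helps, first for the most significant digit, then for the next one, and so on. To obtain a happy graph, we also add each digit of the time to the \emph{next} digit of a vertex. This makes the edges distinct and does not disturb the induction.

A clause is tested by a source and a sink that are attached to the entries and exits of its literals. Since there are far fewer vertices than clauses, each source has to take part in many tests. This is possible when the addresses in a clause differ in only one coordinate, and we rewrite the formula to have this form.

\subparagraph{Notation.}
Let $Q$ be a large power of two. Behrend's construction~\cite{Beh46} gives, in time polynomial in $Q$, a set $A\subseteq\{0,\dots,Q/2-1\}$ of size $Q/2^{O(\sqrt{\log Q})}$ in which $a'+a''=2a$ implies $a'=a''=a$. Let
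\[
\Gamma:=\{(s,\,s+a,\,s+2a) : s\in\Z_Q,\ a\in A\}\subseteq\Z_Q^3 .
\]
We call the elements of $\Gamma$ \emph{symbols} and write $\gamma=(s(\gamma),x(\gamma),t(\gamma))$. The maps $s$ and $t$ act on tuples coordinatewise. Any two entries of a symbol determine it. For all $\gamma,\gamma',\gamma''\in\Gamma$,
\begin{equation}\label{eq:rs}
s(\gamma')=s(\gamma),\quad x(\gamma')=x(\gamma''),\quad t(\gamma'')=t(\gamma)\qquad\Longrightarrow\qquad\gamma'=\gamma''=\gamma .
\end{equation}
Indeed, the assumptions give $a'+a''\equiv 2a\pmod Q$ for the three differences, and both sides lie in $[0,Q)$.

Fix $a_0\in A$. Let $R$ be the set of the $Q$ symbols with difference $a_0$, and let $\Sigma:=\Gamma\setminus R$. Then $Q^2/2^{O(\sqrt{\log Q})}\le|\Sigma|\le Q^2$. Both $s$ and $t$ map each of $R$ and $\Sigma$ onto $\Z_Q$. Fix a symbol $\gamma^\circ\in\Sigma$ and an integer $b\ge2$. For a tuple $z$ of length $b-1$, we write $z\oplus_j y$ for the tuple obtained by inserting $y$ at position $j$.

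\subparagraph{Memory gadget.}
Let $B\ge 1$ and $i=(\gamma_1,\dots,\gamma_B)\in\Gamma^B$, where $\gamma_k=(s_k,x_k,t_k)$. Put $s_0:=0$. We define \emph{plain} vertices for $0\le j\le B$ and \emph{masked} vertices for $1\le j\le B$, with sums taken in $\Z_Q$:
\begin{align*}
u_j(i)&:=(x_1,\dots,x_j,\ s_{j+1},\dots,s_B),\\
v_j(i)&:=(x_1,\dots,x_j,\ t_{j+1},\dots,t_B),\\
w_j(i)&:=(x_1+s_0,\dots,x_{j-1}+s_{j-2};\ s_{j-1},\gamma_j;\ s_{j+1},\dots,s_B),\\
w'_j(i)&:=(x_1+s_0,\dots,x_{j-1}+s_{j-2};\ s_{j-1},\gamma_j;\ t_{j+1},\dots,t_B).
\end{align*}
These vertices belong to \emph{levels} $U_j,V_j,W_j,W'_j$, respectively. The levels are disjoint, except that $U_B=V_B$. The \emph{canonical path} of $i$ is
\[
u_0,\ w_1,\ u_1,\ \dots,\ w_B,\ u_B=v_B,\ w'_B,\ v_{B-1},\ \dots,\ w'_1,\ v_0 ,
\]
where we omit the argument $i$. Its four edges $u_{j-1}w_j$, $w_ju_j$, $v_jw'_j$, and $w'_jv_{j-1}$ have \emph{depth}~$j$. They receive, in this order, the \emph{stamps}
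\[
(s_1,\dots,s_j,-2),\quad (s_1,\dots,s_j,-1),\quad (s_1,\dots,s_j,Q),\quad (s_1,\dots,s_j,Q+1).
\]
Stamps are compared lexicographically, with digits read in $\{0,\dots,Q-1\}$. They increase strictly along a canonical path.

The endpoints of an edge of depth $j$ determine its stamp. Comparing their first $j-1$ entries gives $s_0,\dots,s_{j-2}$, the masked endpoint stores $s_{j-1}$ and $\gamma_j$, and the levels give the last entry. So stamps are well defined on the union of all canonical paths. We order its edges by stamps, break ties arbitrarily, and call the resulting happy graph $\HH_B$. Two more facts are immediate from the definition:
\begin{description}
\item[(F1)] A masked vertex has at most one edge with any given stamp.
\item[(F2)] An edge is determined by its plain endpoint, its stamp, and the symbol stored in its masked endpoint.
\end{description}

\begin{lemma}[Unique paths]\label{lem:unique}
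For every $i\in\Gamma^B$, the canonical path of $i$ is the only temporal path from $u_0(i)$ to $v_0(i)$ in $\HH_B$.
\end{lemma}
\begin{proof}
Let $P$ be such a path. Its stamps are non-decreasing. We show by induction on $j$ that the first $2j$ and the last $2j$ edges of $P$ are those of the canonical path. For $j=B$ this proves the lemma, because $u_B(i)=v_B(i)$ and $P$ repeats no vertex.

The case $j=0$ is trivial. Assume the statement for some $j<B$, and let $P'$ be the subpath from $u_j(i)$ to $v_j(i)$. Call an edge \emph{current} if its stamp begins with $s_1,\dots,s_j$. If $j\ge1$, the stamps on $P'$ lie between $(s_1,\dots,s_j,-1)$ and $(s_1,\dots,s_j,Q)$. So all edges of $P'$ are current, and in particular they have depth at least $j$.

By (F1), a masked vertex of depth $j$ or $j+1$ has at most two current edges. For depth $j+1$, this uses that the stored symbol fixes the digit at position $j+1$. If $P'$ visits such a vertex, it uses both edges. For depth $j$, one of the two has the stamp $(s_1,\dots,s_j,-2)$ or $(s_1,\dots,s_j,Q+1)$, which is out of range. Hence $P'$ has no edge of depth $j$. For depth $j+1$, the stamps force $P'$ to pass from $U_j$ to $U_{j+1}$, or from $V_{j+1}$ to $V_j$.

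Edges join only consecutive levels. Thus $P'$ starts with two edges through a vertex of $W_{j+1}$, ends with two edges through a vertex of $W'_{j+1}$, and uses only edges of depth at least $j+2$ in between. Let $\gamma'$ and $\gamma''$ be the symbols stored in these two masked vertices. They are adjacent to $u_j(i)$ and $v_j(i)$, respectively, so $s(\gamma')=s_{j+1}$ and $t(\gamma'')=t_{j+1}$.

Define the \emph{content} of a plain vertex as its entry at position $j+1$. Define the content of a masked vertex of depth at least $j+2$ as that entry minus $s_j$. A current edge of depth at least $j+2$ lies on the canonical path of some $i'$ whose digit $s'_j$ equals $s_j$. Both of its endpoints therefore have content $x'_{j+1}$. So the content is constant on the middle part of $P'$, which gives $x(\gamma')=x(\gamma'')$.

By~\eqref{eq:rs}, we get $\gamma'=\gamma''=\gamma_{j+1}$. The first two and the last two edges of $P'$ thus have the canonical stamps. By (F2) and (F1), they are the canonical edges.
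\end{proof}

For \cref{thm:gap}, we need to make some choices more expensive than others, and we do so by padding. Given $\Lambda\ge0$ and an \emph{address} $p\in\Gamma^b$, let $P_\Lambda(p)$ be the canonical path of $(p,\gamma^\circ,\dots,\gamma^\circ)$ in $\HH_{b+\Lambda}$. Its first vertex depends only on $s(p)$, and we call it the \emph{entry} $s(p)$. Its last vertex depends only on $t(p)$, and we call it the \emph{exit} $t(p)$. Its $4(\Lambda+1)$ edges of depth at least $b$ are called \emph{private}.

\begin{lemma}\label{lem:private}
The paths $P_\Lambda(p)$ with $p\in\Gamma^b$ have $O((b+\Lambda)Q^{b+2})$ vertices in total. A private edge lies on only one of them. For $p\in\Sigma^b$, every non-private edge of $P_\Lambda(p)$ also lies on $P_\Lambda(p')$ for some $p'\in\Sigma^{b-1}\times R$.
\end{lemma}
\begin{proof}
There are $4(b+\Lambda)+1$ levels. The paths use at most $Q^b$ vertices of a plain level, at most $Q^{b+2}$ of a masked level of depth at most $b$, and at most $Q^{b+1}$ of a deeper masked level. The stamp and the masked endpoint of a private edge determine $s_k$ and $x_k$ for all $k\le b$, and hence determine $p$. A non-private edge in the first half of the path depends only on $\gamma_1,\dots,\gamma_{b-1}$ and $s_b$. So we may replace $\gamma_b$ by the symbol $\rho\in R$ with $s(\rho)=s_b$. In the second half, we use the symbol with $t(\rho)=t_b$.
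\end{proof}

\subparagraph{Laying out the formula.}
A \emph{line} of $\Sigma^b$ in direction $j$ is a set $\{z\oplus_j\gamma:\gamma\in\Sigma\}$ with $z\in\Sigma^{b-1}$. We use the following classical fact~\cite{Ben65}, whose proof we recall.

\begin{lemma}\label{lem:benes}
Every permutation $\pi$ of $\Sigma^b$ is a composition of $2b-1$ permutations that change only coordinate $1,2,\dots,b,\dots,2,1$, respectively. They can be computed in time polynomial in $|\Sigma|^b$.
\end{lemma}
\begin{proof}
We use induction on $b$, where the case $b=1$ is trivial. Form a bipartite multigraph on two copies of the set of lines in direction $1$. For each point $p$, join the line of $p$ to the line of $\pi(p)$. This multigraph is $|\Sigma|$-regular, so by K\H{o}nig's theorem it has a proper edge coloring with color set $\Sigma$. First replace the first coordinate of each point by its color. The points of one color then have to be permuted in the other $b-1$ coordinates, which we do by induction for all colors at once. Finally, correct the first coordinate.
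\end{proof}

Let $\mu:=|\Sigma|^{b-1}\lfloor|\Sigma|/3\rfloor$, so that $\mu\ge|\Sigma|^b/5$. Let $\varphi$ be a \SAT instance with at most $\mu$ clauses. Give every literal occurrence of $\varphi$ its own point of $\Sigma^b$, such that the three points of each clause lie on a line. Let $\pi$ cyclically permute the points of each variable and fix all unused points. Put $r:=2b+1$, and write $\pi=\pi_r\circ\dots\circ\pi_1$, where $\pi_1$ and $\pi_2$ are the identity and the others come from \cref{lem:benes}.

We define a formula $\psi$ with variables $y(\ell,p)$ for $\ell\in\Z_r$ and $p\in\Sigma^b$. It contains the implications
\[
y(\ell-1,p)\rightarrow y(\ell,\pi_\ell(p))\qquad(\ell\in[r],\ p\in\Sigma^b).
\]
For each clause of $\varphi$, with points $p_1,p_2,p_3$, it also contains the clause with the same signs on $y(0,p_1)$, $y(1,p_2)$, and $y(2,p_3)$. The implications partition the variables into directed cycles. Each variable of $\varphi$ has its own cycle, which contains $y(0,p)$, $y(1,p)$, and $y(2,p)$ for all its points $p$.

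We write a literal of $\psi$ as $(\lambda,p)$, where $\lambda=(\ell,\pm)$ is one of $2r$ \emph{literal layers}. In every clause of $\psi$, the layers are distinct and the points lie on a line. So the clause has the form
\begin{equation}\label{eq:template}
\theta[z]:=\{(\lambda,z\oplus_j\gamma):(\lambda,\gamma)\in Z\},\qquad z\in\Sigma^{b-1},
\end{equation}
for some $\theta=(j,Z)$. Here $j\in[b]$, and $Z$ consists of two or three pairs of a literal layer and a symbol of $\Sigma$, with distinct layers. We call every such $\theta$ a \emph{type}. There are $O(b^4Q^6)$ types.

\subparagraph{Templates.}
Our sources and sinks will test $\theta[z]$ for \emph{all} $z$ at once. We therefore need a way to switch off the clauses that are not in $\psi$. For each type $\theta$, introduce two \emph{switch layers} $\theta^{\mathrm{on}}$ and $\theta^{\mathrm{off}}$. We define a universe $\Omega$ with three kinds of elements:
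\begin{itemize}
\item All literals of $\psi$.
\item One \emph{switch} for each type $\theta=(j,Z)$ and each $z\in\Sigma^{b-1}$. It is $(\theta^{\mathrm{on}},z\oplus_j\gamma^\circ)$ if $\theta[z]$ is a clause of $\psi$, and $(\theta^{\mathrm{off}},z\oplus_j\gamma^\circ)$ otherwise.
\item The \emph{reserved} elements $(\lambda,p)$, for every layer $\lambda$ and every $p\in\Sigma^{b-1}\times R$.
\end{itemize}
A \emph{template} is one of the following pairs $(j,Z)$:
\begin{enumerate}
\item $(1,\{((\ell,+),\gamma),((\ell,-),\gamma)\})$ for $\ell\in\Z_r$ and $\gamma\in\Sigma$;
\item $(j,\{(\theta^{\mathrm{on}},\gamma^\circ),(\theta^{\mathrm{off}},\gamma^\circ)\})$ for each type $\theta=(j,Z)$;
\item $(j,Z\cup\{(\theta^{\mathrm{off}},\gamma^\circ)\})$ for each type $\theta=(j,Z)$;
\item $(b,\{(\lambda,\rho)\})$ for each layer $\lambda$ and each $\rho\in R$.
\end{enumerate}
There are $O(b^4Q^6)$ layers and $O(b^4Q^7)$ templates. Within a template, the layers are distinct. For a template $\vartheta$, we define $\vartheta[z]$ as in~\eqref{eq:template}. A \emph{hitting set} is a subset of $\Omega$ that meets $\vartheta[z]$ for every template $\vartheta$ and every $z\in\Sigma^{b-1}$.

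By items 2 and 4, a hitting set contains all switches and all reserved elements. By items 1 and 3, the only further conditions are that it contains a literal of each variable and a literal of each clause of $\psi$. In particular, $\Omega$ is a hitting set. Let $\Delta(\varphi)$ be the minimum, over all hitting sets, of the number of variables with both literals in the set.

\begin{lemma}\label{lem:delta}
If $\varphi$ is satisfiable, then $\Delta(\varphi)=0$. Conversely, some assignment satisfies every clause of $\varphi$ that avoids a certain set of at most $\Delta(\varphi)$ variables.
\end{lemma}
\begin{proof}
Given a satisfying assignment, give each cycle the value of its variable, and give the other cycles any constant value. The true literals, the switches, and the reserved elements form a hitting set.

Conversely, take a hitting set that attains $\Delta(\varphi)$. At most $\Delta(\varphi)$ cycles contain a variable with both literals chosen. On every other cycle, the chosen literals define an assignment that satisfies the implications, and so is constant. Transfer these constants to the variables of $\varphi$. A clause of $\varphi$ that involves only such variables is satisfied, because its copy in $\psi$ is hit.
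\end{proof}

\subparagraph{Assembling the instance.}
Fix $\Lambda\ge0$. For $(\lambda,p)\in\Omega$, let $P(\lambda,p)$ be $P_\Lambda(p)$ if $\lambda$ is a literal layer, and $P_0(p)$ otherwise. The \emph{gadget of $\lambda$} is the union of these paths for fixed $\lambda$. Different layers use disjoint copies of the vertices. Thanks to the reserved elements, every gadget contains all $Q^b$ entries and all $Q^b$ exits.

An \emph{arc} from $u$ to $v$ is a path of two edges from $u$ to $v$ through a new vertex. For each template $\vartheta=(j,Z)$, we add the following.
\begin{itemize}
\item Vertices $\sigma_{\vartheta,s}$ and $\tau_{\vartheta,t}$ for all $s,t\in\Z_Q^{b-1}$. These two families form one demand $(S_\vartheta,T_\vartheta)$.
\item For each $(\lambda,\gamma)\in Z$ and all $s,t$, an \emph{in-arc} from $\sigma_{\vartheta,s}$ to the entry $s\oplus_j s(\gamma)$ of the gadget of $\lambda$, and an \emph{out-arc} from its exit $t\oplus_j t(\gamma)$ to $\tau_{\vartheta,t}$.
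\item A \emph{bypass} vertex for each $k\in[b-1]$ and $g\in\Z_Q$. It has an in-arc from every $\sigma_{\vartheta,s}$ with $s_k=g$. It has an out-arc to every $\tau_{\vartheta,t}$ such that no $\gamma\in\Sigma$ satisfies $s(\gamma)=g$ and $t(\gamma)=t_k$.
\end{itemize}
The edges are ordered in five blocks: the first edges of the in-arcs, their second edges, the gadgets (each in its own order), the first edges of the out-arcs, and their second edges.

Let $F$ be the set of all edges on arcs. For each $e=uv\in F$, add two pendant \emph{probes} $u_e$ and $v_e$. Place the edge $u_eu$ immediately before $e$ and the edge $vv_e$ immediately after $e$, and add the demand $(\{u_e\},\{v_e\})$. The only temporal path for this demand is $u_e,u,v,v_e$.

This finishes the construction of the happy graph \HH and the demand list \DD. Each template contributes $O(bQ^b)$ vertices, so by \cref{lem:private},
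\begin{equation}\label{eq:size}
|V(\HH)|=O\big((\Lambda+1)\,b^5Q^{b+8}\big).
\end{equation}

\begin{lemma}\label{lem:tests}
A subgraph of \HH satisfies \DD if and only if it contains $F$ and all probe edges, and the elements $(\lambda,p)\in\Omega$ whose path $P(\lambda,p)$ it contains form a hitting set.
\end{lemma}
\begin{proof}
The probe demands are satisfied exactly when $F$ and the probe edges are present, so assume that they are. Consider a temporal path from $\sigma_{\vartheta,s}$ to $\tau_{\vartheta,t}$, where $\vartheta=(j,Z)$. It visits no probe, since probes are pendant. It cannot traverse an arc backwards. Hence it consists of an in-arc, then a bypass vertex or a path within one gadget, and then an out-arc.

Suppose that no $z\in\Sigma^{b-1}$ has $s(z)=s$ and $t(z)=t$. Then this fails in some coordinate $k$, and the bypass vertex for $k$ and $s_k$ connects the pair.

Suppose now that such a $z$ exists. It is unique, and no bypass vertex connects the pair. So the path uses the gadget of some layer $\lambda$ that occurs in $Z$. There is exactly one pair $(\lambda,\gamma)\in Z$ with this layer. The path therefore runs from the entry $s(p)$ to the exit $t(p)$, where $p=z\oplus_j\gamma$. By \cref{lem:unique}, this part is the canonical path of the address $p$. By \cref{lem:private}, its private edges exist only if $(\lambda,p)\in\Omega$. Thus the pair is connected if and only if the subgraph contains the path of some element of $\vartheta[z]\cap\Omega$. Every $z\in\Sigma^{b-1}$ arises from some pair $(s,t)$, so the lemma follows.
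\end{proof}

In particular, \HH satisfies \DD. Let \G and $\kappa$ be given by \cref{lem:demand}.

\subparagraph{Budget.}
Let $C$ be the set of edges on the paths of the switches and the reserved elements. We set
\[
k:=\kappa+3|F|+|C|+4(\Lambda+1)\,r|\Sigma|^b .
\]

\begin{lemma}[Completeness and soundness]\label{lem:exact}
We have $\opt(\G)=k+4(\Lambda+1)\Delta(\varphi)$.
\end{lemma}
\begin{proof}
By \cref{lem:tests}, a smallest subgraph that satisfies \DD consists of the $3|F|$ arc and probe edges and the union of the paths of a hitting set. This union contains $C$. By \cref{lem:private}, each literal in the hitting set adds exactly its $4(\Lambda+1)$ private edges, since its other edges are already in $C$. The least number of literals in a hitting set is $r|\Sigma|^b+\Delta(\varphi)$. Now apply \cref{lem:demand}.
\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of \cref{thm:main}]
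For the first reduction, we may assume that $m$ is large. Let $\Lambda:=0$ and $b:=\lceil\log^{1/3}m\rceil$, and let $Q$ be the least power of two with $\mu\ge m$. Since $\log\mu\ge b\,(2\log Q-O(\sqrt{\log Q}))-O(1)$, we have
\[
\log Q\le\frac{\log m}{2b}+O(\log^{1/3}m)=O(\log^{2/3}m).
\]
Hence $Q^b\le\sqrt m\cdot2^{O(\log^{2/3}m)}$, and~\eqref{eq:size} gives the claimed number of vertices. The construction takes polynomial time. By \cref{lem:delta,lem:exact}, $\opt(\G)\le k$ if and only if $\varphi$ is satisfiable.

For the second reduction, replace the labels by their ranks. A certificate consists of at most $k$ edges and a parent $p(u,v)$ for all distinct vertices $u,v$. For each such pair, the verifier checks that the edge $p(u,v)v$ is chosen. If $p(u,v)\neq u$, it also checks that this edge is later than the edge joining $p(u,v)$ to its own parent $p(u,p(u,v))$. Following parents then yields a temporal path from $u$ to $v$. Conversely, in a \TC subgraph one can take the last edges of earliest-arrival paths as parent edges. The verifier runs in time $n^2\log^{O(1)}n$ on a random access machine. A nondeterministic computation of length $N$ on such a machine is expressed by a \SAT instance of size $N\log^{O(1)}N$, computable in polynomial time~\cite{GS89,Coo88}.
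\end{proof}

\begin{proof}[Proof of \cref{thm:gap}]
We use the quasi-linear PCP theorem~\cite{Din07}, followed by the reduction to bounded occurrences~\cite{PY91}. They give absolute constants $\eta>0$ and $d_0$, and a polynomial-time map that increases the number of clauses by a polylogarithmic factor. In the resulting formula, each variable occurs at most $d_0$ times. The formula is satisfiable if the input is, and otherwise every assignment violates an $\eta$ fraction of its clauses. We may thus assume that $\varphi$ has this form.

Fix a constant $b\ge9$ with $7/b<\varepsilon$. Hidden constants may now depend on $b$. Let $Q$ be the least power of two with $\mu\ge m$, so that $Q^{2b}=m^{1+o(1)}$. Replace $\varphi$ by $\lfloor\mu/m\rfloor$ copies on disjoint variables. It then has at least $\mu/2\ge|\Sigma|^b/10$ clauses and the same gap. Let $\Lambda:=Q^6$. By~\eqref{eq:size}, the number of vertices is $O(Q^{b+14})\le m^{1/2+7/b+o(1)}$.

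Next, we show that $k=O(\Lambda|\Sigma|^b)$. We have $\kappa+3|F|=O(\Lambda Q^{b+8})$, and $Q^{b+8}=O(|\Sigma|^b)$ because $b\ge 9$. Each layer has $O(|\Sigma|^b)$ elements. There are $O(1)$ literal layers, whose paths have length $O(\Lambda)$, and $O(Q^6)$ switch layers, whose paths have length $O(1)$. So $|C|=O(\Lambda|\Sigma|^b)$, and the bound on $k$ follows.

If $\varphi$ is satisfiable, then $\opt(\G)=k$. Otherwise, \cref{lem:delta} gives $d_0\Delta(\varphi)\ge\eta|\Sigma|^b/10$. By \cref{lem:exact}, we then have $\opt(\G)-k=\Omega(\Lambda|\Sigma|^b)$, which exceeds $\delta k$ for a suitable $\delta=\delta(b)>0$.
\end{proof}

We collect the consequences announced in the introduction.

\begin{corollary}\label{cor:main}
The following hold for \MTS on happy graphs.
\begin{enumerate}
\item The infimum of all $a>0$ such that it can be solved in time $2^{O(n^a)}$ equals $2\alpha$.
\item If $\alpha=1$, then for every $\varepsilon>0$ there is a $\delta>0$ such that it has no $(1+\delta)$-approximation algorithm running in time $2^{O(n^{2-\varepsilon})}$.
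\item Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, it has no polynomial-time compression to $O(n^{2-\varepsilon})$ bits, for any $\varepsilon>0$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first statement follows from the two parts of \cref{thm:main}. The second follows from \cref{thm:gap}, applied with $\varepsilon/4$. For the third, a formula on $N$ variables has $O(N^3)$ distinct clauses, so \cref{thm:main} maps it to a graph with $N^{3/2+o(1)}$ vertices. The compression would thus encode it in $O(N^{3-\varepsilon})$ bits. By a theorem of Dell and van Melkebeek~\cite{DM14}, this implies $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
\end{proof}

\begin{remark}
Every variant can be solved in time $2^{O(n^2)}$ times a polynomial in the input size, however many labels there are. To minimize the number of edges, try all subsets of underlying edges. To minimize the number of labels, process the time steps in order. For each of the at most $2^{n^2}$ reachability relations, store the least number of labels that produces it so far, and at each time step try all subsets of the edges present. So if $\alpha=1$, the exponent is $2$ in every variant.
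\end{remark}

\section{Hardness for Constant Feedback Vertex Number}\label{sec:fvs}

In this section, we show that the XP-algorithm of~\cite{CDMZ26} does not extend to the usual parameters below the vertex cover number, unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm:fvs}
\MTS is NP-hard and APX-hard on happy graphs whose underlying graph has ten vertices whose deletion leaves only trees with at most five vertices.
\end{theorem}
\begin{proof}
We reduce from \textsc{Vertex Cover} on cubic graphs, which is NP-hard and APX-hard~\cite{AK00}. Let $J=(V,E)$ be a cubic graph. We may assume that no component is a $K_4$. By Brooks' theorem, $J$ then has a proper coloring $\chi\colon V\to[3]$, and one can be found in polynomial time~\cite{Lov75}.

We construct a happy graph \HH. It has hubs $x_c$ and $y_c$ for $c\in[3]$, and a vertex $g_v$ for each $v\in V$. For each $e\in E$, it has vertices $s_e$ and $t_e$, and vertices $s_{e,v}$ and $t_{e,v}$ for both $v\in e$. The edge order starts with all edges $s_es_{e,v}$ and ends with all edges $t_{e,v}t_e$. In between, every $v\in V$ has its own block
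\[
\{s_{e,v}x_{\chi(v)}:e\ni v\}\;<\;x_{\chi(v)}g_v\;<\;g_vy_{\chi(v)}\;<\;\{y_{\chi(v)}t_{e,v}:e\ni v\}.
\]
The demands are $(\{s_e\},\{t_e\})$ for $e\in E$.

A temporal path from $s_e$ to $t_e$ reaches $x_{\chi(v)}$ in the block of some $v\in e$, and leaves $y_{\chi(w)}$ in the block of some $w\in e$. In between, it uses only block edges, and these never connect different colors. So $\chi(v)=\chi(w)$, and hence $v=w$. The middle of the path then lies in the block of $v$ and passes through $g_v$.

Each demand thus has exactly two paths, one for each endpoint $v$ of $e$. Such a path consists of the two edges at $g_v$ and four edges that no other demand can use. It follows that $\opt(\HH,\DD)=4|E|+2\,\mathrm{vc}(J)$, where $\mathrm{vc}(J)$ is the vertex cover number. \cref{lem:demand} gives a happy \TC graph \G with
\[
\opt(\G)=\kappa+4|E|+2\,\mathrm{vc}(J).
\]
Every spanner with $\kappa+4|E|+2h$ edges yields a vertex cover of size at most $h$. Since $\kappa+4|E|=O(|E|)$ and $\mathrm{vc}(J)\ge|E|/3$, this is an L-reduction.

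Finally, delete the six hubs and the four vertices from \cref{lem:demand}. Each $g_v$ becomes isolated. Each terminal lies in a tree on five vertices, formed by its two neighbors in \HH and its pendant path. The only other components are two paths on four vertices.
\end{proof}

\section{Conclusion}

We have shown that \MTS on $n$ vertices has the same complexity as \SAT of size $n^{2\pm o(1)}$, even on happy graphs. Under the Satisfiability Hypothesis, exhaustive search therefore has the optimal exponent. We have also shown that the problem stays hard when the underlying graph is ten vertices away from a forest of small trees. We leave the following questions open.
\begin{enumerate}
\item Can the factor $2^{O(\log^{2/3}m)}$ in \cref{thm:main} be reduced to a polylogarithmic one?
\item Does the lower bound $2^{n^{2-o(1)}}$ hold for every constant approximation ratio? Our ratio $1+\delta$ tends to $1$ as $\varepsilon$ tends to $0$.
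\item Is the problem NP-hard on happy graphs that are a constant number of vertices away from a matching?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AGMS17} E.~C. Akrida, L.~G\k{a}sieniec, G.~B. Mertzios, and P.~G. Spirakis. The complexity of optimal design of temporally connected graphs. \emph{Theory of Computing Systems}, 61(3), 2017.
\bibitem{AK00} P.~Alimonti and V.~Kann. Some APX-completeness results for cubic graphs. \emph{Theoretical Computer Science}, 237, 2000.
\bibitem{AF16} K.~Axiotis and D.~Fotakis. On the size and the approximability of minimum temporally connected subgraphs. In \emph{ICALP}, 2016.
\bibitem{Bal26} J.~Balig\'acs. Temporal cliques admit linear spanners. arXiv:2606.05156, 2026.
\bibitem{Beh46} F.~A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proceedings of the National Academy of Sciences}, 32, 1946.
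\bibitem{Ben65} V.~E. Bene\v{s}. \emph{Mathematical Theory of Connecting Networks and Telephone Traffic}. Academic Press, 1965.
\bibitem{CC24} A.~Casteigts and T.~Corsini. In search of the lost tree: Hardness and relaxation of spanning trees in temporal graphs. In \emph{SIROCCO}, 2024.
\bibitem{CCS24} A.~Casteigts, T.~Corsini, and W.~Sarkar. Simple, strict, proper, happy: A study of reachability in temporal graphs. \emph{Theoretical Computer Science}, 991, 2024.
\bibitem{CDMZ26} A.~Casteigts, M.~D\"oring, H.~Molter, and M.~Zehavi. Minimum temporal spanners in happy graphs. arXiv:2604.24227, 2026.
\bibitem{Coo88} S.~A. Cook. Short propositional formulas represent nondeterministic computations. \emph{Information Processing Letters}, 26(5), 1988.
\bibitem{CE06} D.~Coppersmith and M.~Elkin. Sparse sourcewise and pairwise distance preservers. \emph{SIAM Journal on Discrete Mathematics}, 20(2), 2006.
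\bibitem{DM14} H.~Dell and D.~van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. \emph{Journal of the ACM}, 61(4), 2014.
\bibitem{Din07} I.~Dinur. The PCP theorem by gap amplification. \emph{Journal of the ACM}, 54(3), 2007.
\bibitem{FLPS16} F.~V. Fomin, D.~Lokshtanov, F.~Panolan, and S.~Saurabh. Efficient computation of representative families with applications in parameterized and exact algorithms. \emph{Journal of the ACM}, 63(4), 2016.
\bibitem{GS89} Y.~Gurevich and S.~Shelah. Nearly linear time. In \emph{Logic at Botik}, 1989.
\bibitem{Hes03} W.~Hesse. Directed graphs requiring large numbers of shortcuts. In \emph{SODA}, 2003.
\bibitem{KKK02} D.~Kempe, J.~Kleinberg, and A.~Kumar. Connectivity and inference problems for temporal networks. \emph{Journal of Computer and System Sciences}, 64(4), 2002.
\bibitem{KMMS26} C.~Komusiewicz, D.~Majumdar, N.~Morawietz, and F.~Sommer. Restless paths, spanning trees, and exploration in nearly temporally acyclic graphs. arXiv:2612.39701, 2026.
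\bibitem{KLS16} {\L}.~Kowalik, J.~Lauri, and A.~Soca{\l}a. On the fine-grained complexity of rainbow coloring. arXiv:1602.05608, 2016.
\bibitem{KS18} {\L}.~Kowalik and A.~Soca{\l}a. Tight lower bounds for list edge coloring. arXiv:1804.02537, 2018.
\bibitem{KPSXZ26} M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.
\bibitem{Lov75} L.~Lov\'asz. Three short proofs in graph theory. \emph{Journal of Combinatorial Theory, Series B}, 19(3), 1975.
\bibitem{PY91} C.~H. Papadimitriou and M.~Yannakakis. Optimization, approximation, and complexity classes. \emph{Journal of Computer and System Sciences}, 43(3), 1991.
\bibitem{PS94} A.~Polishchuk and D.~A. Spielman. Nearly-linear size holographic proofs. In \emph{STOC}, 1994.
\bibitem{RS78} I.~Z. Ruzsa and E.~Szemer\'edi. Triple systems with no six points carrying three triangles. In \emph{Combinatorics (Keszthely, 1976)}, 1978.
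\bibitem{SH90} R.~E. Stearns and H.~B. Hunt III. Power indices and easier hard problems. \emph{Mathematical Systems Theory}, 23, 1990.
\end{thebibliography}

\end{document}
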